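\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathptmx}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\co}{\colon\thinspace}
\DeclareMathOperator{\gr}{gr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Filling links from pure braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman and Krushkal proved that for each $k\geq 2$ the $3$-torus contains a $k$-filling link. We give a short proof of their theorem, in which one link with four components works for all $k$. The link consists of the cores of the $0$-surgery on the Borromean rings, together with the braid axis. The proof uses linking numbers and the Jacobi identity. A variation of the argument shows that a closed orientable $3$-manifold $M$ contains a $k$-filling link if and only if $\pi_1(M)$ and $H_1(M)$ have the same rank.
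\end{abstract}

\maketitle

\section{Introduction}

Removing a link from a $3$-manifold may destroy relations in its fundamental group. Freedman and Krushkal \cite{FK} asked whether a single link can destroy all relations in every minimal generating set, no matter how the generators are drawn in its complement.

Their definitions are as follows. A {\em spine} of a closed $3$-manifold $M$ is a connected embedded $1$-complex $G\subset M$ such that $\pi_1(G)\to\pi_1(M)$ is onto, and whose first Betti number is minimal subject to this condition. Thus $\pi_1(G)$ is free, of the same rank as $\pi_1(M)$. (The {\em rank} of a group, abelian or not, is its minimal number of generators.) Write $P_1=P$, $P_{j+1}=[P_j,P]$ for the lower central series of a group $P$. A link $L\subset M$ is {\em $k$-filling} if the map
$$
\pi_1(G)/\pi_1(G)_k\longrightarrow \pi_1(M\smallsetminus L)/\pi_1(M\smallsetminus L)_k
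$$
is injective for every spine $G$ disjoint from $L$. It is {\em filling} if $\pi_1(G)\to\pi_1(M\smallsetminus L)$ is injective for every such $G$. The known existence results, in the order of their appearance, are these:

\begin{enumerate}[leftmargin=.7cm,itemsep=3pt,parsep=2pt]
\item[1.] For each $k\geq 2$ there is a $k$-filling link in $T^3$ \cite[Theorem 3]{FK}. The number of its components grows with $k$. The argument there uses equivariant linking in the universal cover, an analysis of finger moves, and an extension of the Stallings theorem.
\item[2.] A closed orientable $3$-manifold contains a filling link if its fundamental group has rank $2$ (Leininger and Reid, in the appendix to \cite{FK}) or rank $3$ (Stagner \cite{St}).
\item[3.] Every closed orientable $3$-manifold contains a filling link, and even a filling knot (Leininger and Wu \cite{LW25, LW26}).
\end{enumerate}

The results in 2 and 3 rely on hyperbolic geometry. They do not formally imply 1, because an injective homomorphism need not remain injective modulo the lower central series. Our purpose is to give an elementary proof of 1, with a link that does not depend on $k$.

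\begin{theorem}\label{main thm} \sl
There is a $4$-component link in $T^3$ which is $k$-filling for every $k\geq 2$.
\end{theorem}

Since free groups are residually nilpotent, this link is also filling. In particular we recover the case $M=T^3$ of Stagner's theorem.

The difficulty in 1 is the infinite variety of ways in which a spine can wind around the link. We avoid it by passing to the graded Lie ring of the link group, where only the homology classes of the loops of the spine matter. For our link, the four meridians give one and the same element of this Lie ring, up to sign. This element is central, and the quotient by it is the Lie ring of the free group of rank three. Every spine maps isomorphically onto the quotient.

The same idea determines which manifolds have $k$-filling links.

\begin{theorem}\label{general thm} \sl
Let $M$ be a closed connected orientable $3$-manifold. If $\pi_1(M)$ and $H_1(M)$ have the same rank, then some link in $M$ is $k$-filling for every $k\geq 2$. Otherwise no link in $M$ is $k$-filling for any $k\geq 2$.
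\end{theorem}

The algebra involved is classical. Lemma \ref{braid lemma} below is a special case of a theorem of Falk and Randell \cite{FR}. The Lie ring which appears in Section \ref{torus sec} is one of those computed in the work on Murasugi's conjecture by Massey and Traldi \cite{MT}, Anick \cite{An} and Labute \cite{La}; see also \cite[Section 7]{SW}. We prove directly the little that is needed. Concluding with a Hopfian argument is a device already used in \cite{FK}. What appears to be new is the choice of the link, and the use of one quotient of its Lie ring to treat all spines at once.

Section \ref{braid sec} describes the lower central series for a closed pure braid together with its axis. Section \ref{torus sec} constructs the link and proves Theorem \ref{main thm}. Theorem \ref{general thm}, which is not needed for this, is proved in Section \ref{general sec}.

\section{Pure braids and the lower central series}\label{braid sec}

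\subsection{Notation and background}
Homology is taken with integer coefficients. For a group $P$, set
$$
\gr P=\bigoplus_{j\geq 1}\gr_j P,\qquad \gr_j P=P_j/P_{j+1}.
$$
The group commutator makes $\gr P$ a graded Lie ring, functorial in $P$ and generated by $\gr_1P=H_1(P)$; see \cite[Chapter 5]{MKS}. In particular, if $P$ is finitely generated then so is each abelian group $\gr_jP$.

Let $f\co P\to Q$ be a homomorphism. Then
\begin{equation}\label{gr criterion}
\gr f \text{ is injective}\quad\Longrightarrow\quad P/P_k\to Q/Q_k \text{ is injective for all } k.
\end{equation}
Indeed, an element $g\notin P_k$ lies in $P_j\smallsetminus P_{j+1}$ for some $j<k$. So $f(g)\notin Q_{j+1}$, and $Q_{j+1}\supset Q_k$.

\subsection{A closed braid and its axis}\label{axis sec}
Let $B=B_1\cup\dots\cup B_n\subset S^3$ be the closure of a pure braid, and let $A$ be its axis, oriented so that ${\rm lk}(B_i,A)=1$ for each $i$. Put
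$$
X=S^3\smallsetminus (B\cup A),\qquad \Gamma=\pi_1(X).
$$
The group $H_1(X)$ is free abelian on the classes $x_1,\dots,x_n,t$ of the meridians of $B_1,\dots,B_n,A$. The coordinates of a loop in this basis are its linking numbers with these components.

The disks bounded by $A$ fiber $X$ over the circle, and the fiber is an open disk punctured once by each $B_i$. This gives an exact sequence
$$
1\longrightarrow F\longrightarrow\Gamma\longrightarrow\Z\longrightarrow 1,
$$
where $F$ is freely generated by meridians of $B_1,\dots,B_n$.

\begin{lemma}\label{braid lemma} \sl
$\Gamma_j=F_j$ for all $j\geq 2$. Consequently $\gr F$ is a Lie subring of $\gr\Gamma$, and $\gr\Gamma=\gr F\oplus\Z t$ as abelian groups.
\end{lemma}

{\em Proof.} Since $\Gamma/F$ is abelian, $\Gamma_2\subset F$. Since $x_1,\dots,x_n$ are linearly independent, $F/F_2\to\Gamma/\Gamma_2$ is injective. Hence $\Gamma_2=F_2$.

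It follows that conjugation by any element of $\Gamma$ acts trivially on $\gr_1F$. It therefore acts trivially on the Lie ring $\gr F$, which is generated by $\gr_1F$. In other words, $[F_j,\Gamma]\subset F_{j+1}$ for all $j$. So if $\Gamma_j=F_j$, then $\Gamma_{j+1}=[F_j,\Gamma]\subset F_{j+1}\subset\Gamma_{j+1}$, and the first claim follows by induction. The second follows from the first and from $H_1(X)=H_1(F)\oplus\Z t$. \qed

\section{The $3$-torus}\label{torus sec}

\subsection{Construction of the link}
Take $B$ to be the closure of the pure $3$-strand braid $(\sigma_1\sigma_2^{-1})^3$, that is, the Borromean rings. Its pairwise linking numbers are zero. It is classical that $0$-framed surgery on all three components of $B$ gives $T^3$; an explicit identification may be found in \cite{HP}. Define
$$
L=(\text{the cores of the three surgery solid tori})\cup A\ \subset\ T^3.
$$
Then $T^3\smallsetminus L$ is the manifold $X$ of Section \ref{axis sec}, and we keep the notation $\Gamma$, $F$, $x_i$, $t$.

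Let $\ell_i\in H_1(X)$ be the class of the $0$-framed longitude of $B_i$. This curve has linking number $0$ with each of $B_1,B_2,B_3$ and linking number $1$ with $A$, so
\begin{equation}\label{longitudes}
\ell_1=\ell_2=\ell_3=t.
\end{equation}
The kernel of the surjection $H_1(X)\to H_1(T^3)$ is generated by the meridians of $L$ in $T^3$, which are $\ell_1,\ell_2,\ell_3,t$. Therefore
\begin{equation}\label{homology}
H_1(T^3)=H_1(X)/\Z t.
\end{equation}

\begin{lemma}\label{central lemma} \sl
The projection $\rho\co\gr\Gamma\to\gr F$ with kernel $\Z t$ is a homomorphism of Lie rings.
\end{lemma}

{\em Proof.} By Lemma \ref{braid lemma} it is enough to show that $t$ is central in $\gr\Gamma$. The meridian and the longitude of $B_i$ lie on a torus in $X$, so $x_i$ and $\ell_i$ have commuting representatives in $\Gamma$. Using \eqref{longitudes}, we get $[x_i,t]=[x_i,\ell_i]=0$ in $\gr\Gamma$. The centralizer of $t$ is a Lie subring, by the Jacobi identity. It contains the generators $x_1,x_2,x_3,t$, so it is all of $\gr\Gamma$. \qed

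\medskip

{\em Proof of Theorem \ref{main thm}.}
Let $G$ be any spine of $T^3$ disjoint from $L$. Then $E=\pi_1(G)$ is free of rank three. Let $f\co E\to\Gamma$ be induced by the inclusion, and consider the homomorphism of graded Lie rings
$$
\rho\circ\gr f\co\ \gr E\longrightarrow\gr\Gamma\longrightarrow\gr F.
$$
By \eqref{homology}, in degree one this is the map $H_1(G)\to H_1(T^3)$, which is onto because $G$ is a spine. Since $\gr F$ is generated in degree one, $\gr_jE\to\gr_jF$ is onto for every $j$.

Both $E$ and $F$ are free of rank three, so $\gr_jE$ and $\gr_jF$ are isomorphic finitely generated abelian groups. A surjection between such groups is injective. Hence $\gr f$ is injective, and by \eqref{gr criterion} so is $E/E_k\to\Gamma/\Gamma_k$ for every $k$. \qed

\section{Closed orientable $3$-manifolds}\label{general sec}

Two more classical results are used in this section. The first is the theorem of Magnus and Witt \cite[Chapter 5]{MKS}: for a finitely generated free group $E$, the ring $\gr E$ is the free Lie ring on a basis of $E$, and its additive group is free abelian. The second is the Lickorish--Wallace theorem in the following form: every closed connected orientable $3$-manifold is obtained by integral surgery on the closure of a pure braid. See \cite[Chapters 9, 10]{Ro}, or \cite[Section 2]{Et}, where the link used below appears as the binding of a planar open book.

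\medskip

{\em Proof of Theorem \ref{general thm}.}
Let $r$ be the rank of $\pi_1(M)$. There is nothing to prove if $r=0$, so let $r\geq 1$.

Suppose first that $H_1(M)$ has rank $r$. Choose a prime $p$ such that $V=H_1(M)\otimes\Z/p$ has dimension $r$, and let $\mathcal L$ be the free Lie algebra on $V$ over $\Z/p$. Present $M$ as integral surgery on a closed pure braid $B$, and let $L\subset M$ consist of the surgery cores and the axis. Then $M\smallsetminus L=X$, in the notation of Section \ref{axis sec}.

The surgery curve on $B_i$ links $A$ once, so its class is $t+q_i$ for some $q_i\in H_1(F)$. As in Section \ref{torus sec},
$$
H_1(M)=H_1(F)/\langle q_1,\dots,q_n\rangle,\qquad [x_i,\,t+q_i]=0\ \text{ in }\gr\Gamma.
$$
Since $\gr F$ is a free Lie ring, the quotient map $H_1(F)\to V$ extends to a Lie homomorphism $\rho\co\gr F\to\mathcal L$. For $a\in\gr F$ the bracket $[a,t]$ lies in $\gr F$, by Lemma \ref{braid lemma}. The elements $a$ with $\rho([a,t])=0$ form a Lie subring, by the Jacobi identity. This subring contains each $x_i$, because $[x_i,t]=-[x_i,q_i]$ and $\rho(q_i)=0$. So it is all of $\gr F$, and setting $\rho(t)=0$ extends $\rho$ to a Lie homomorphism $\gr\Gamma\to\mathcal L$. In degree one this is the map $H_1(X)\to V$ induced by the inclusion.

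Let $G\subset X$ be a spine of $M$, and let $f\co E=\pi_1(G)\to\Gamma$ be the induced map. Then $\rho\circ\gr f$ takes the $r$ free generators of $\gr E$ to a basis of $V$, so its kernel is $p\cdot\gr E$. Hence $K=\ker(\gr f)$ is contained in $p\cdot\gr E$. By Lemma \ref{braid lemma}, $\gr\Gamma$ is torsion free, and it follows that $K=pK$. Being a subgroup of a free abelian group, $K$ is then zero. By \eqref{gr criterion}, $L$ is $k$-filling for all $k$.

Now suppose that $H_1(M)$ has rank less than $r$. Then $\pi_1(M)$ is not cyclic, so $r\geq 2$. Fix an epimorphism $h\co E\to\pi_1(M)$, with $E$ free of rank $r$. By the Smith normal form, the kernel of $H_1(E)\to H_1(M)$ contains a primitive vector. Since ${\rm Aut}(E)\to GL_r(\Z)$ is onto, $E$ has a basis $y_1,\dots,y_r$ with $h(y_1)\in\pi_1(M)_2$.

Let $L\subset M$ be any link, and put $\Gamma=\pi_1(M\smallsetminus L)$. The map $\Gamma\to\pi_1(M)$ is onto, so $h$ lifts to $f\co E\to\Gamma$ with $f(y_1)\in\Gamma_2$. By general position, $f$ is induced by an embedding of a wedge of $r$ circles in $M\smallsetminus L$, and this wedge is a spine of $M$. Consider the commutator
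$$
[\dots[[y_1,y_2],y_2],\dots,y_2]
$$
with $k-2$ entries $y_2$ (for $k=2$ this is $y_1$). It is nonzero in degree $k-1$ of the free Lie ring $\gr E$, so it does not lie in $E_k$. Its image under $f$ lies in $\Gamma_k$. Thus $L$ is not $k$-filling. \qed

\subsection{Discussion and questions}
The induction in \cite[Section 4]{FK} compares $E/E_k$ with $\pi/\pi_k$, where $\pi=f(E)$ is the image of the spine group. We have worked with the lower central series of the whole link group $\Gamma$, as in the definition of a $k$-filling link. Since $\pi_k\subset\Gamma_k$, the isomorphism $E/E_k\cong\pi/\pi_k$ follows as well.

The passage to Lie rings is essential, in that the projection $\rho$ of Lemma \ref{central lemma} is not induced by any group homomorphism $\phi\co\Gamma\to F$. To see this, note that each of the four peripheral subgroups of $\Gamma$ would have cyclic image under $\phi$. This image would inject into $H_1(F)$, because every component of $L$ is nonzero in $H_1(T^3)$. So $\phi$ would kill the meridians of $L$ and factor through $\pi_1(T^3)=\Z^3$. Its image would then be cyclic, although $\rho$ is onto.

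By Theorem \ref{general thm} and \cite{LW25}, an integral homology sphere with nontrivial fundamental group contains filling links but no $k$-filling links. The two notions are therefore different, and we leave two questions about them.

\begin{enumerate}[leftmargin=.9cm,itemsep=3pt,parsep=2pt]
\item[Q1.] Filling knots exist in $T^3$ by \cite{LW26}. What is the least number of components of a link in $T^3$ that is $k$-filling for all $k$?
\item[Q2.] When the ranks of $\pi_1(M)$ and $H_1(M)$ differ, does a suitable pure braid presentation of $M$ still give a filling link?
\end{enumerate}

\end{document}
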